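\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\oO}{\mathcal{O}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\e}{\epsilon}

\title{{\bf Divisors and curves on moduli spaces of
stable quotients in all genera}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Toda's moduli spaces of $\e$-stable quotients interpolate between
stable maps to a Grassmannian and the stable quotients of Marian,
Oprea and Pandharipande. In positive genus they are usually singular
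and reducible. For every genus and every $\e$, we prove that they are
simply connected and that their second cohomology is pure and
tautological. We compute this group and its change across each wall.
We also reduce the nef cone to that of a space of curves with points,
up to finitely many explicit inequalities. This extends genus zero
theorems of Pandharipande, Oprea and Coskun--Harris--Starr to all genera.
\end{abstract}

\section{Introduction}
This paper determines the divisor classes and the curve classes on
the compactified spaces of maps from curves of any genus to a
Grassmannian. The wall-crossing of the virtual classes of these spaces
is now understood~\cite{Toda}, \cite{CK}, \cite{Zhou}. Much less is
known about the spaces themselves in positive genus. Their irreducible
components have not been classified, and the spaces of stable maps have
every singularity type defined over $\mathbb{Z}$~\cite{Vakil}. We will
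see that none of this affects the fundamental group, the second
cohomology or the cone of curves.

\subsection{Stable maps and stable quotients}
We work over $\CC$, and use rational coefficients for homology and
cohomology. Fix integers with
\begin{align}\label{range}
0<r<n, \qquad d\ge 2, \qquad 2g-2+m>0.
\end{align}
For $\e>0$, let $Y^{\e}$ be the coarse moduli space of Toda's stack
\begin{align*}
\overline{Q}^{\e}_{g,m}(\GG(r,n),d).
\end{align*}
It is Kontsevich's space $\Mb_{g,m}(\GG(r,n),d)$ when $\e>1$, and the
space of stable quotients of~\cite{MOP} when $\e\le 1/d$.

For $\e\le 1$, let $\Mb^{\e}_{g,m|d}$ be Hassett's space of curves with
$m$ points of weight $1$ and $d$ points of weight $\e$~\cite{Has}. Put
\begin{align*}
W^{\e}=\Mb^{\e}_{g,m|d}/S_d \quad (\e\le 1), \qquad
W^{\e}=W^1=\Mb_{g,m+d}/S_d \quad (\e>1).
\end{align*}
There is an injective morphism
\begin{align*}
j\colon W^{\e}\to Y^{\e}.
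\end{align*}
It turns the $d$ unordered points into torsion points of the quotient
when $\e\le 1$, and attaches a fixed line to each of them when $\e>1$.
(See Subsection~\ref{subsec:mor}.)

\subsection{Topology and divisor classes}
Let $F$ be the Hodge filtration. Our first result compares $Y^{\e}$
with the much smaller space $W^{\e}$.

\begin{thm}\label{thm:top}
The space $Y^{\e}$ is simply connected. For every $k$, the morphism $j$
induces an isomorphism
\begin{align*}
\Gr_F^0H^k(Y^{\e},\CC)\cong H^k(W^{\e},\oO)
\cong H^k(\Mb_{g,m+d},\oO)^{S_d}.
\end{align*}
\end{thm}

Let $\pi$ be the universal curve and $S\subset \oO^{\oplus n}$ the
universal subsheaf. Put $\sigma=c_1(S^{\vee})$, and define
\begin{align*}
L_i=p_i^{\ast}\sigma, \quad
a=\pi_{\ast}(\sigma^2), \quad
b=\pi_{\ast}c_2(S^{\vee}), \quad
\tau=\pi_{\ast}\bigl(\sigma\cdot(\sigma+c_1(\omega_{\pi}))\bigr).
\end{align*}
These classes, the Hodge class $\lambda$, the cotangent classes $\psi_i$
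and the boundary classes are the \textit{tautological divisor classes}.

\begin{thm}\label{thm:div}
(i) The group $H^2(Y^{\e})$ is pure of type $(1,1)$, and is spanned by
the tautological divisor classes.

(ii) The map $j^{\ast}\colon H^2(Y^{\e})\to H^2(W^{\e})$ is surjective.
A basis of its kernel consists of $L_1,\dots,L_m$ together with
\begin{itemize}
\item the class $b$, if $r\ge 2$;
\item the class $\tau$, if $\e>1/2$;
\item the class $a-b$, if $\e>1$ and $n-r\ge 2$.
\end{itemize}
\end{thm}

\subsection{The nef cone}
In Subsection~\ref{subsec:test} we define rational curves
\begin{align}\label{test}
C_1,\dots,C_m,\quad C_{\rm ell},\quad C_{\rm br},\quad C_{+},\quad C_{-}
\end{align}
in $Y^{\e}$. Along them a marked point, an elliptic tail or a branch
point moves on a line, or a line moves in a pencil. For $\e\le 1$, let
$Z^{\e}\subset Y^{\e}$ be the locus where $S$ is contained in a fixed
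trivial subbundle of rank $r$. It has quotient singularities, and it is
equal to $j(W^{\e})$ when $r=1$.

\begin{thm}\label{thm:cone}
Put $N^{\e}=j(W^{\e})$ for $\e>1/2$ and $N^{\e}=Z^{\e}$ for $\e\le 1/2$.
The class of any curve in $Y^{\e}$ is a non-negative rational
combination of the classes (\ref{test}) and of classes of curves in
$N^{\e}$. Hence a divisor class on $Y^{\e}$ is nef if and only if it is
nef on $N^{\e}$ and non-negative on the curves (\ref{test}).
\end{thm}

In particular, the nef cone of $\Mb_{g,m}(\GG(r,n),d)$ is obtained from
that of $\Mb_{g,m+d}/S_d$ by adding at most $m+4$ inequalities.

The scope of these results is limited. They say nothing new about
virtual classes. In degrees above two, they determine only the part
$\Gr_F^0$ of the cohomology.

\subsection{Relation to other works}
The connectedness of the space of stable maps to a homogeneous space is
due to Kim and Pandharipande~\cite{KP}, and in genus zero also to
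Thomsen~\cite{Th}. Toda deduced the connectedness of $Y^{\e}$~\cite{Toda}.

In genus zero the spaces have quotient singularities. The divisor
classes on the spaces of stable maps were found by
Pandharipande~\cite{Pan} for projective space, and by Oprea~\cite{Op}
for flag varieties of type A. The nef cone was reduced to that of a
space of pointed rational curves by Coskun, Harris and Starr~\cite{CHS};
see~\cite{CS} for Grassmannians. The morphism $j$ and the test curves,
apart from $C_{\rm ell}$, are modelled on their constructions.

In genus one, Cooper~\cite{Co} determined the divisor classes on the
smooth space of unpointed stable quotients with $r=1$.
Fontanari~\cite{Fo} and Song~\cite{Song} studied the cohomology of the
Vakil--Zinger desingularization of the main component. Here we treat the
whole moduli space, with all its components, in every genus.

We use two classical ideas on group actions: the comparison of a space
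with the fixed locus of a unipotent group, due to Horrocks~\cite{Hor},
and the degeneration of cycles to Borel-stable cycles, due to
Hirschowitz~\cite{Hir}. In higher genus there are many Borel-stable
curves. The main step, in Section~\ref{sec:line}, is to break each of
them into the curves (\ref{test}) and curves in $j(W^{\e})$.

\section{Stable quotients}
In this section we fix notation, recall the results of~\cite{Toda} which
we need, and define the test curves.

\subsection{Definition and notation}
\begin{defi}[\cite{Toda}]
Let $(C,p_1,\dots,p_m)$ be a connected nodal pointed curve of genus $g$.
Consider an exact sequence
\begin{align*}
0\to S\to \oO_C^{\oplus n}\to Q\to 0,
\end{align*}
where $Q$ has rank $n-r$ and degree $d$, and is locally free at the
nodes and the markings. It is \textit{$\e$-stable} if
$\omega_C(\sum p_i)\otimes(\det Q)^{\otimes\e}$ is ample and the torsion
of $Q$ has length at most $1/\e$ at every point.
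\end{defi}

By~\cite{Toda}, these objects form a proper Deligne--Mumford stack. Under
(\ref{range}), it changes only at the values $\e=1/k$, $1\le k\le d$.
The saturation of $S$ defines a morphism $f\colon C\to \GG(r,n)$, which we
call the \textit{underlying map}. The points in the support of the
torsion of $Q$ are the \textit{base points}.

Let $e_1,\dots,e_n$ be the standard basis of $\CC^n$, and put
$\Lambda_i=\langle e_1,\dots,e_i\rangle$. Let $B=T\ltimes U$ be the
stabilizer of this flag in $\mathrm{GL}_n$, where $T$ is the diagonal
torus and $U$ is unipotent. We use the point and the line
\begin{align*}
o=[\Lambda_r], \qquad
\ell=\{\Lambda:\Lambda_{r-1}\subset\Lambda\subset\Lambda_{r+1}\}
\subset \GG(r,n).
\end{align*}
We choose a coordinate $z$ on $\ell$ such that $o=\infty$ and $T$ fixes
$0$. Then $U$ acts on $\ell$ by the translations $u_t(z)=z+t$.

\subsection{Morphisms}\label{subsec:mor}
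Write a point of $W^{\e}$ as $(C,p_{\bullet},D)$, where $D$ is a divisor
of degree $d$. For $\e\le 1$, its image under $j$ is given by
\begin{align*}
S=(\Lambda_{r-1}\otimes\oO_C)\oplus \oO_C(-D)e_r .
\end{align*}
For $\e>1$, we contract $C$ to $o$ and attach a copy of $\ell$ at each
point of $D$.

We need two constructions from~\cite[Section~2]{Toda}.
\begin{itemize}
\item There is a surjective morphism
\begin{align*}
c'\colon \Mb_{g,m}(\GG(r,n),d)\to Y^1 .
\end{align*}
It contracts each unmarked rational tail of degree one. If the tail
maps to the line $\{A\subset\Lambda\subset A'\}$, then $S$ is replaced by
the sheaf of sections whose value at the attaching point lies in $A$.
Thus $c'\circ j=j$.

\item For $r=1$ and any $\e$, there is a morphism from stable maps to
$\e$-stable quotients. It contracts the maximal unmarked rational trees of
degree $k\le 1/\e$ which meet the rest of the curve in one point $x$, and
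twists $S$ by $\oO(-kx)$.
\end{itemize}
The second construction also applies to a direct sum of line bundles. The
trees to be contracted are determined by the total degree, and each
summand is twisted according to its own degree on the tree. Suppose that
$k$ additional markings are divided into sets $D_1,\dots,D_{r-1}$. We apply
the construction to
\begin{align*}
\bigoplus_{i<r}\oO(-D_i)e_i\oplus f^{\ast}\oO_{\ell}(-1)
\subset \Lambda_{r+1}\otimes\oO,
\end{align*}
no longer counting the additional markings as markings. The result is a
morphism
\begin{align}\label{mor:c}
c\colon \Mb_{g,m+k}(\ell,d-k)\to Y^{\e} \qquad (\e\le 1),
\end{align}
which is equivariant for $\mathrm{GL}\langle e_r,e_{r+1}\rangle$. Consider
an $\e$-stable quotient with
\begin{align}\label{split}
S=\bigoplus_{i<r}\oO(-D_i)e_i\oplus S', \qquad
S'\subset\langle e_r,e_{r+1}\rangle\otimes\oO .
\end{align}
It lies in the image of one of the morphisms (\ref{mor:c}), since each base
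point can be replaced by a rational tree carrying the required numbers
of lines and additional markings.

\subsection{Restriction of tautological classes}
The \textit{boundary classes} are $\delta_{\rm irr}$ and
$\delta_{h,I,k}$. They are pulled back from the smooth Artin stack of
nodal curves with a degree on each component. The index $(h,I,k)$
records the genus, the markings and the degree on one side of a
separating node.

\begin{lem}\label{lem:surj}
The restrictions of the tautological divisor classes span $H^2(W^{\e})$.
The classes listed in Theorem~\ref{thm:div} (ii) restrict to zero.
\end{lem}
\begin{proof}
By~\cite{AC}, the group $H^2(\Mb_{g,m+d})$ is spanned by $\lambda$, the
cotangent classes and the boundary divisors. The space $\Mb^{\e}_{g,m|d}$
is a birational contraction of $\Mb_{g,m+d}$ with quotient
singularities~\cite{Has}. Hence $H^2(W^{\e})$ is spanned by $\lambda$, the
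$\psi_i$, the $S_d$-orbit sums of the divisors of nodal curves, and two
further classes. These are the sum $\widehat{\psi}$ of the cotangent classes
at the last $d$ points, and the sum $\Delta$ of the divisors where two of
these points coincide. We have $\Delta=0$ for $\e>1/2$.

The classes $\lambda$, $\psi_i$ and the nodal divisors are restrictions of
the corresponding classes on $Y^{\e}$. If $\e\le 1$, then
\begin{align*}
j^{\ast}a=-\widehat{\psi}+2\Delta, \qquad j^{\ast}\tau=2\Delta .
\end{align*}
If $\e>1$, then $j^{\ast}\delta_{0,\emptyset,1}=-\widehat{\psi}$ and
$j^{\ast}a=j^{\ast}\tau=0$. In both cases $j^{\ast}L_i=0$. Also
$j^{\ast}b=0$, because $S$ has a trivial summand of rank $r-1$.
\end{proof}

\subsection{Test curves}\label{subsec:test}
First let $\e>1$. We start with a fixed curve contracted to $o$, with $d$
copies of $\ell$ attached, and modify it as follows.
\begin{itemize}
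\item[$C_i$:] The marking $p_i$ leaves the contracted curve and runs along
one of the lines.
\item[$C_{\rm ell}$:] ($g\ge 1$) The contracted curve has genus $g-1$, and a
fixed contracted elliptic tail runs along one of the lines.
\item[$C_{\rm br}$:] Two of the lines are replaced by a rational double
cover of $\ell$, attached at its ramification point over $o$. The second
branch point runs along $\ell$.
\item[$C_+$:] ($n-r\ge 2$) One line moves in the pencil of lines through
$o$ in the plane $\{\Lambda_{r-1}\subset\Lambda\subset\Lambda_{r+2}\}$.
\item[$C_-$:] ($r\ge 2$) One line moves in the pencil of lines through $o$
in the plane $\{\Lambda_{r-2}\subset\Lambda\subset\Lambda_{r+1}\}$.
\end{itemize}
After stabilization, each family is a morphism $\PP^1\to Y^{\e}$. We use
the same symbol for its class in $H_2(Y^{\e})$. The class does not depend
on the fixed curves, as these vary in connected moduli spaces.

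For $\e\le 1$, we define $C_i$, $C_{\rm ell}$ and $C_{\rm br}$ as the images
of the above classes under (\ref{mor:c}) with $k=0$, and we put $C_+=0$. To
define $C_-$, take $j(C,p_{\bullet},D)$ with $D$ reduced. At one point of
$D$, replace the hyperplane $\Lambda_{r-1}\subset\Lambda_r$ which defines
$S$ by a hyperplane moving in the pencil containing $\Lambda_{r-2}$. For
$\e=1$, all these classes are the images under $c'$ of the classes with
the same names. For $\e\le 1/2$ we have $C_{\rm br}=0$, since the double cover
is contracted.

\begin{lem}\label{lem:int}
We have the following intersection numbers.

(i) $L_i\cdot C_i=1$, and $L_i$ vanishes on the other test curves.

(ii) $b\cdot C_-=1$, and $b$ vanishes on the other test curves.

(iii) If $\e>1$, then $(a-b)\cdot C_+=1$, and $a-b$ vanishes on the other
test curves.

(iv) If $\e>1/2$, then $\tau\cdot C_{\rm br}>0$.
\end{lem}
\begin{proof}
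Part (i) is clear. Let $\e>1$. The pair $(\sigma^2,c_2(S^{\vee}))$ has
degrees $(1,0)$ on the plane swept out by $C_+$, and degrees $(1,1)$ on the
plane swept out by $C_-$. The other families map into $\ell$. This gives
(ii) and (iii).

Let $\e\le 1$. On the family $C\times\PP^1$ defining $C_-$, the moving part
of the torsion is $\oO_x\boxtimes\oO_{\PP^1}(1)$. Hence $c_1(S)^2=0$ and
$\mathrm{ch}_2(S)=-1$, so that $c_2(S)=1$. On the other families $S$ has a
trivial summand of rank $r-1$.

For (iv), pass to a finite cover of $\PP^1$ over which the family exists.
Take a Pl\"ucker coordinate whose restriction to $\ell$ vanishes only at
$0$. Its zero divisor $D$ on the family is finite over the base and misses
the nodes. It is generically \'etale over the base, and is not \'etale where
the branch point passes through $0$. By adjunction,
$D\cdot(D+\omega_{\pi})>0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:top}}
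\subsection{Unipotent group actions}
\begin{lem}\label{lem:unip}
Let a unipotent group $V$ act on a proper algebraic space $Y$.

(i) For any local system $\mathcal{F}$ of $\QQ$-vector spaces, not
necessarily of finite rank, we have
$H^0(Y,\mathcal{F})\cong H^0(Y^V,\mathcal{F})$.

(ii) If $Y$ is connected, then so is $Y^V$, and
$\pi_1(Y^V)\to\pi_1(Y)$ is surjective.

(iii) For all $k$, we have $\Gr_F^0H^k(Y,\CC)\cong\Gr_F^0H^k(Y^V,\CC)$.
\end{lem}
\begin{proof}
Using a central series, we may assume that $V=\GG_a$. The action on
$Y\setminus Y^V$ is free. By Rosenlicht's theorem on generic quotients and
noetherian induction, $Y\setminus Y^V$ has a finite stratification whose
strata are of the form $\Aff^1\times Y'$. We have
\begin{align*}
H^k_c(\Aff^1\times Y',\mathcal{F})\cong H^{k-2}_c(Y',\mathcal{F}).
\end{align*}
For constant coefficients this is an isomorphism of mixed Hodge
structures, after twisting the right hand side by $\QQ(-1)$. Hence
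$H^k_c(Y\setminus Y^V,\mathcal{F})=0$ for $k\le 1$, and
$\Gr^0_FH^k_c(Y\setminus Y^V,\CC)=0$ for all $k$. This proves (i) and (iii).

For (ii), connectedness follows from (i). Let $\Pi$ be the image of
$\pi_1(Y^V)$, and apply (i) to the representation $\QQ[\pi_1(Y)/\Pi]$.
The identity coset is fixed by $\Pi$. It is therefore fixed by $\pi_1(Y)$,
and $\Pi=\pi_1(Y)$.
\end{proof}

\begin{lem}\label{lem:fix}
If $\e>1$, then $(Y^{\e})^U=j(W^{\e})$. If $\e\le 1$, then
$(Y^{\e})^U\subset Z^{\e}$.
\end{lem}
\begin{proof}
Let $f$ be the underlying map of a fixed point. The images of the
markings, nodes, base points, contracted components and ramification
points form a finite $U$-stable set. They are therefore all equal to $o$.
The $U$-orbits in $\GG(r,n)$ are the Schubert cells, so $\ell$ is the only
$U$-stable curve. Thus a non-contracted component is a cover of $\ell$
which is \'etale over $\Aff^1$, with no nodes, markings or base points
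there. It is a rational tail of degree one.

If $\e\le 1$, such a tail is unstable. Then $f$ is constant and
$S\subset\Lambda_r\otimes\oO$. If $\e>1$, removing the $d$ tails leaves a
stable curve with $m+d$ markings. Conversely, every point of $j(W^{\e})$ is
fixed when $\e>1$.
\end{proof}

\subsection{Type $(r,r,d)$-quotients}
Let $\e\le 1$. The space $Z^{\e}$ parameterizes the $\e$-stable
subsheaves $S\subset\Lambda_r\otimes\oO$ of colength $d$. Let
$p\colon Z^{\e}\to W^{\e}$ record the divisor of $\det S\to\oO$. Then
$p\circ j=\mathrm{id}$.

\begin{lem}\label{lem:Z}
The space $Z^{\e}$ is irreducible and simply connected, and has quotient
singularities. The morphism $j$ induces
$H^k(Z^{\e},\oO)\cong H^k(W^{\e},\oO)$. The group $H_2(Z^{\e})$ is spanned
by $j_{\ast}H_2(W^{\e})$ and, if $r\ge 2$, by $C_-$.
\end{lem}
\begin{proof}
The quotient $(\Lambda_r\otimes\oO)/S$ is a torsion sheaf supported at
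smooth points. So the stack is smooth over the stack of nodal curves.

On the level of stacks, $p$ is projective and its fibers are products of
punctual Quot schemes. Each fiber is the image of a tower of $d$
projective bundles with fiber $\PP^{r-1}$, so it is irreducible. Let
$Z^{\circ}$ be the open locus where $e_r$ generates the quotient. It is a
vector bundle over the stack $W^{\e}$, with fiber
$\mathrm{Hom}(\Lambda_{r-1},H^0(\oO_D))$ and zero section $j$. Hence
$Z^{\circ}$ is dense in each fiber, and $Z^{\e}$ is irreducible.

Quotient singularities are rational, so the groups $H^k(\oO)$ are
birational invariants. Comparing $Z^{\e}$ with the projective completion of
$Z^{\circ}$ gives the assertion on $H^k(\oO)$.

The group $\pi_1(W^1)$ is a quotient of the mapping class group which is
allowed to permute the last $d$ points. This group is generated by Dehn
twists and half twists. These are represented by small loops around the
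boundary, so $W^1$ is simply connected. So is its birational contraction
$W^{\e}$. The space $Z^{\circ}$ retracts onto $W^{\e}$, and
$\pi_1(Z^{\circ})\to\pi_1(Z^{\e})$ is surjective by normality. Hence
$Z^{\e}$ is simply connected.

By~\cite{AC} we have $H^2(Z^{\e},\oO)=H^2(W^{\e},\oO)=0$, so
$H^2(Z^{\e})$ is spanned by divisors. Let $r\ge 2$. As $Z^{\circ}$ is dense
in each fiber, a divisorial component of its complement dominates
$W^{\e}$. Over a reduced $D$, the complement is a union of $d$ divisors in
$(\PP^{r-1})^d$, which monodromy permutes transitively. So there is only one
divisorial component, and
$\dim H^2(Z^{\e})\le\dim H^2(W^{\e})+1$. Finally, $j_{\ast}$ is injective, and
$C_-$ is not in its image because $b\cdot C_-=1$ and $j^{\ast}b=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
For $\e>1$, the morphism $j$ is a homeomorphism onto $(Y^{\e})^U$. We have
just seen that $W^1$ is simply connected, so Lemma~\ref{lem:unip} gives the
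result. For $\e\le 1$, the spaces $Y^{\e}$ and $Z^{\e}$ have the same
$U$-fixed locus. We apply Lemma~\ref{lem:unip} to both, and then use
Lemma~\ref{lem:Z}. In both cases we use that $\Gr_F^0H^k=H^k(\oO)$ for a proper
space with quotient singularities, and that $W^{\e}$ is birational to $W^1$.
\end{proof}

\section{Maps to the projective line}\label{sec:line}
In this section $M$ is the coarse space $\Mb_{g,m}(\ell,d)$, where
$2g-2+m>0$ and $d\ge 1$. The proof of Lemma~\ref{lem:fix} shows that
$M^U=j(\Mb_{g,m+d}/S_d)$.

\subsection{Translation curves}
Fantechi and Pandharipande~\cite{FP} extend the branch divisor to a
morphism from $M$ to a symmetric power of $\ell$. The divisor of $f$ is the
sum of three terms. The first is the branch divisor of the normalizations
of the non-contracted components. The second is $(2h-2)[f(C')]$ for each
contracted component $C'$ of geometric genus $h$. The third is twice the
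image of each node. Adding the images of the markings, we obtain an
equivariant morphism
\begin{align*}
\beta\colon M\to \mathrm{Sym}^N\ell=\PP^N, \qquad N=2g-2+2d+m.
\end{align*}
We call the points of $\Aff^1=\ell\setminus\{\infty\}$ in the support of
$\beta(f)$ the \textit{special values} of $f$. The \textit{weight} $w(f)$ is
their number, counted with multiplicity. By stability, a point of
$\Aff^1$ is not special exactly when $f$ is \'etale and unmarked over it. Thus
$w(f)=0$ if and only if $f\in M^U$.

The map $t\mapsto u_tf$ extends to a morphism $\gamma_f\colon\PP^1\to M$.
We write
\begin{align*}
[f]=\gamma_{f\ast}[\PP^1]\in H_2(M).
\end{align*}
The composite $\beta\circ\gamma_f$ is given by $\prod_v(z-v-t)$, where $v$
runs over the special values with multiplicity. So it has degree $w(f)$.

Cut the domain of $f$ at the nodes over $\infty$, and discard the components
contracted to $\infty$. We call the result the \textit{finite part} of $f$. It
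is a possibly disconnected nodal curve, on which $f$ has poles of orders
$k_1,\dots,k_l$ at smooth points $y_1,\dots,y_l$.

\begin{defi}
A family of prestable maps $f_s\colon C_s\to\ell$ is \textit{equisingular at
$\infty$} if the finite parts form a family of nodal curves with disjoint
sections $y_i$ in the smooth locus and constant pole orders $k_i$, and the
rest of $C_s$ is glued along these sections in a fixed pattern.
\end{defi}

\begin{lem}\label{lem:const}
In a family over a connected smooth base which is equisingular at
$\infty$, the class $[f_s]$ and the weight $w(f_s)$ are constant.
\end{lem}
\begin{proof}
It is enough to show that $(s,t)\mapsto u_tf_s$ extends continuously to
$t=\infty$. Take a sequence $(s_{\nu},t_{\nu})\to(s_0,\infty)$. The special
values of $f_{s_{\nu}}$ are bounded, so
$\beta(u_{t_{\nu}}f_{s_{\nu}})$ tends to $N[\infty]$. Hence every limit point
of the sequence $u_{t_{\nu}}f_{s_{\nu}}$ lies in $M^U$.

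Let $M^{\circ}\supset M^U$ be the open locus where $0$ is not a special
value. Marking the fiber over $0$ and stabilizing the domain gives a morphism
\begin{align*}
\rho\colon M^{\circ}\to\Mb_{g,m+d}/S_d, \qquad \rho\circ j=\mathrm{id}.
\end{align*}
So we only have to show that the stabilizations of
$(C_{s_{\nu}},p_{\bullet},f_{s_{\nu}}^{-1}(-t_{\nu}))$ have a limit which
depends only on $s_0$.

Near $y_i$, choose an analytic coordinate $x_i$, depending holomorphically
on $s$, such that $f_s=x_i^{-k_i}$. In this coordinate, the points of
$f_{s_{\nu}}^{-1}(-t_{\nu})$ are the vertices of a regular $k_i$-gon which
shrinks to $y_i$. The limit is therefore obtained from $C_{s_0}$ as
follows. At each $y_i$, insert a copy of $\PP^1$ marked at the $k_i$-th
roots of unity. Attach it to the finite part at $\infty$, move any node or
marking which was at $y_i$ to its point $0$, and stabilize. The result does
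not depend on the sequence.
\end{proof}

For $s\in\CC^{\ast}$, let $s\cdot f$ be the composite of $f$ with
$z\mapsto sz$. For a special value $v$, put
\begin{align*}
f_v=\lim_{s\to\infty}s\cdot u_{-v}f \in M.
\end{align*}
The only special value of $f_v$ is $0$, and $w(f_v)$ is the multiplicity of
$v$ in $\beta(f)$.

\begin{lem}\label{lem:break}
We have $[f]=\sum_v[f_v]+E$, where $v$ runs over the distinct special values
and $E$ is the class of an effective cycle in $M^U$.
\end{lem}
\begin{proof}
The morphisms $s\cdot\gamma_f\colon\PP^1\to M$ all have class $[f]$. Consider
their limit as $s\to\infty$, which is a map from a tree of rational curves
to $M$. In the coordinate $t'=s(t+v)$ we have
\begin{align*}
s\cdot u_tf=u_{t'}(s\cdot u_{-v}f)\longrightarrow u_{t'}f_v .
\end{align*}
So for each $v$ the limit has a component, lying over $t=-v$, which is mapped
by $\gamma_{f_v}$. Since $w(f)=\sum_vw(f_v)$, the remaining components are
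contracted by $\beta$. The limit cycle is $U$-stable, and so is each of its
components. Hence $\beta$ maps the remaining components of this cycle to the
unique $U$-fixed point $N[\infty]$, and they lie in $M^U$.
\end{proof}

\subsection{Reduction to the test curves}
We call a connected component of the finite part a \textit{piece}. A piece
is \textit{trivial} if it is unmarked and maps isomorphically to $\ell$. We
call $f$ \textit{elementary} if it has only one non-trivial piece, and this
piece is a line with one marking $p_i$, a line with one contracted tail of
arithmetic genus one, or a rational double cover ramified over $\infty$.

Each piece of an elementary map has only one pole. So the rest of the domain
is connected, and varies in an irreducible moduli space. Hence $[f]$ is
$C_i$, $C_{\rm ell}$ or $C_{\rm br}$ respectively.

\begin{prop}\label{prop:line}
(i) For every $f\in M$, the class $[f]$ is a sum of classes $C_i$,
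$C_{\rm ell}$, $C_{\rm br}$ and of classes of curves in $M^U$.

(ii) If $g\ge 1$ and $d\ge 2$, then $C_{\rm ell}-2C_{\rm br}$ lies in the
image of $H_2(M^U)$.
\end{prop}
\begin{proof}
(i) We use induction on $w(f)$. If $w(f)=0$, then $[f]=0$. If $f$ has two
distinct special values, we apply Lemma~\ref{lem:break} and the induction
hypothesis. So we may assume that $0$ is the only special value, and that
$f$ is not elementary. By Lemma~\ref{lem:const}, it is enough to connect
$f$, through families equisingular at $\infty$, to a map with two distinct
special values.

If $f$ has two non-trivial pieces, we translate one of them. Suppose that it
has only one. Let $h$ be its arithmetic genus, $I$ its set of markings, and
$k_1,\dots,k_l$ its pole orders. The non-contracted components of the piece
are branched only over $0$ and $\infty$. Hence it consists of the covers
$x\mapsto x^{k_i}$, attached to a curve contracted to $0$. The pieces of this
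shape are parameterized by the connected space $\Mb_{h,|I|+l}$, which we read as
a point in the unstable cases.

Choose a rational function $\varphi$ on $\PP^1$ with poles of orders
$k_1,\dots,k_l$, and choose $q=h+|I|$ further distinct points. Use $|I|$ of
them as markings, and attach contracted elliptic tails to the others. This is
another piece with the same discrete data.

Let $K$ be a common multiple of the $k_i$, and consider the family
$s^K\varphi$. Near the $i$-th pole write $\varphi=x_i^{-k_i}$, and make the
weighted blow-up with coordinate $\xi_i=x_i/s^{K/k_i}$. Then
$s^K\varphi=\xi_i^{-k_i}$. So the family extends to $s=0$, it is equisingular
at $\infty$, and its central fiber stabilizes to a piece of the shape above.

It remains to choose $\varphi$ and the $q$ points so that there are two
distinct special values.
\begin{itemize}
\item If $q\ge 2$, we take points at which $\varphi$ has different values.
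\item If $q=1$, then $\deg\varphi\ge 2$, because $f$ is not elementary. Hence
$\varphi$ has a critical value in $\Aff^1$, and we take a point with a
different value.
\item If $q=0$, then $l\ge 2$ or $k_1\ge 3$. A connected cover of $\PP^1$ with
at most one branch point in $\Aff^1$ has the form $x^k+v$. A general $\varphi$
with the given pole orders is not of this form.
\end{itemize}

(ii) Take a map $f$ whose only non-trivial piece has $h=1$, $I=\emptyset$,
$l=1$ and $k_1=2$, with an elliptic curve contracted to $0$. We deform it in
two ways, using the families constructed in (i).

The first deformation is $\varphi=x^2$, with an elliptic tail at $x=1$. The
map $f_0$ of Lemma~\ref{lem:break} has weight one and no marking over $0$. The
map $f_1$ has weight two and a contracted subcurve of genus one over $0$. Both
are elementary, so $[f]\equiv C_{\rm br}+C_{\rm ell}$ modulo the image of
$H_2(M^U)$.

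In the second deformation we replace $\varphi$ by the Weierstrass function on
the elliptic curve. It has three simple critical values in $\Aff^1$, and they are
distinct. So $[f]\equiv 3C_{\rm br}$.
\end{proof}

\section{Curves and divisors}
\subsection{Proof of Theorem~\ref{thm:cone}}
Every effective one-cycle on $Y^{\e}$ is homologous to an effective
$B$-stable one~\cite{Hir}. Indeed, $B$ has a chain of connected normal subgroups
with one-dimensional quotients, and we can take the limit of the cycle along each
quotient in turn. So it is enough to treat an irreducible $B$-stable curve
$\Gamma$. If $\Gamma\subset(Y^{\e})^U$, it is described by
Lemma~\ref{lem:fix}.

Otherwise the normalization of $\Gamma$ is $\PP^1$, and $U$ acts on it through
a quotient $U\to\GG_a$ which is normalized by $T$. Such a quotient is the
coordinate of a simple root, say the $k$-th one. Its kernel $R_k$ is the
unipotent radical of the stabilizer of the flag with $\Lambda_k$ omitted. The
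open orbit in $\Gamma$ contains a $T$-fixed point $y$, and $y$ is also fixed
by $R_k$.

Let $f$ be the underlying map of $y$. Its non-contracted components map onto
$T$-stable curves, which are lines, and these lines are $R_k$-stable. The
$R_k$-stable subspaces of $\CC^n$ are the $\Lambda_i$ and the subspaces between
$\Lambda_{k-1}$ and $\Lambda_{k+1}$. There are two cases.
\begin{itemize}
\item[(a)] $k=r$. Then $f$ maps into $\ell$.
\item[(b)] $k\neq r$. Then $o$ is the only $R_k$-fixed point of $\GG(r,n)$. As in
the proof of Lemma~\ref{lem:fix}, each non-contracted component is an unmarked
rational tail of degree one without base points.
\end{itemize}

\medskip
\noindent{\bf The case $\e>1$.}
In case (a), $\Gamma$ is a translation curve in $\Mb_{g,m}(\ell,d)$, and
Proposition~\ref{prop:line} applies. In case (b), some tail maps to a line other
than $\ell$, because $y$ is not fixed by $U$. This forces $k=r\pm 1$. If there
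are $q$ such tails, then along $\Gamma$ they move simultaneously in the pencil
defining $C_{\pm}$. Moving them independently gives a morphism
$(\PP^1)^q\to Y^{\e}$, which maps the diagonal onto $\Gamma$. Hence $[\Gamma]$ is a
positive multiple of $C_{\pm}$.

\medskip
\noindent{\bf The case $1/2<\e\le 1$.}
Here $Y^{\e}=Y^1$. Every curve in it is the image of a curve under the
surjection $c'$, so the assertion follows from the previous case.

\medskip
\noindent{\bf The case $\e\le 1/2$.}
In case (b) the tails are unstable. So $f$ is constant, and
$\Gamma\subset Z^{\e}$.

In case (a), let $K\subset B$ be the connected group generated by $R_r$ and the
subtorus $\{t_r=t_{r+1}\}$ of $T$. It fixes $y$ and acts trivially on $\ell$. An
automorphism of the pointed curve which carries $S$ to a $K$-translate of $S$
preserves $f$ and the base points. By $\e$-stability there are only finitely many
such automorphisms. Since $K$ is connected, the subsheaf $S$ itself is
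$K$-stable.

Decomposing $S$ under the subtorus shows that it has the form (\ref{split}).
Stability under $R_r$ shows that both coordinates of $S'$ vanish on each $D_i$.
As $d>0$, it follows that $\deg S'<0$. So $y$ is the image under (\ref{mor:c}) of
a stable map to $\ell$ of positive degree, and $\Gamma$ is the image of its
translation curve.

We apply Proposition~\ref{prop:line} (i) to the source of (\ref{mor:c}). Its
$U$-fixed locus maps into $Z^{\e}$. A double cover, or a line with one of the
additional markings, is a tail of total degree $2\le 1/\e$. Hence the
corresponding test curves are contracted to points.

The remaining test curves are those along which $p_i$ or an elliptic tail moves.
Their images consist of this moving part, glued to a constant quotient of degree
$d-1$ with $S\subset\Lambda_r\otimes\oO$. The constant part varies in a connected
moduli space, as in the proof of Lemma~\ref{lem:Z}. So the images have the classes
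$C_i$ and $C_{\rm ell}$. This completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:div}}
By Theorem~\ref{thm:top} and~\cite{AC}, we have $\Gr_F^0H^2(Y^{\e},\CC)=0$. So
the Hodge numbers $h^{p,q}$ of $H^2(Y^{\e})$ vanish for $p=0$, and by symmetry for
$q=0$. As $Y^{\e}$ is proper, they also vanish for $p+q>2$. Hence $H^2(Y^{\e})$ is
pure of type $(1,1)$.

Let $\widetilde{Y}\to Y^{\e}$ be a surjection from a smooth projective scheme. The
kernel of $H^2(Y^{\e})\to H^2(\widetilde{Y})$ is the part of weight less than
two~\cite[Proposition~8.2.5]{Del}, so it is zero. The image consists of rational
$(1,1)$-classes, and such a class is zero if it vanishes on all curves. Therefore
$H_2(Y^{\e})$ is spanned by the classes of curves.

By Theorem~\ref{thm:cone}, Lemma~\ref{lem:Z} and
Proposition~\ref{prop:line} (ii), the quotient
\begin{align*}
H_2(Y^{\e})/j_{\ast}H_2(W^{\e})
\end{align*}
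is spanned by $C_1,\dots,C_m$, together with $C_-$ if $r\ge 2$, with $C_{\rm br}$ if
$\e>1/2$, and with $C_+$ if $\e>1$ and $n-r\ge 2$. This quotient is dual to the
kernel of $j^{\ast}$.

The classes listed in (ii) lie in this kernel by Lemma~\ref{lem:surj}. By
Lemma~\ref{lem:int}, their intersection matrix with the above curves is triangular,
with non-zero diagonal entries. So they form a basis of the kernel. The surjectivity
of $j^{\ast}$, and the fact that the tautological classes span $H^2(Y^{\e})$, now follow
from Lemma~\ref{lem:surj}. \qed

\begin{rmk}
Theorem~\ref{thm:div} gives the change of the second Betti number at each wall. At
$\e=1$ the kernel of $j^{\ast}$ loses the class $a-b$, provided that $n-r\ge 2$. At
$\e=1/2$ it loses the class $\tau$, while $W^1\to W^{1/2}$ is an isomorphism. At
$\e=1/k$ with $3\le k\le d$ the kernel keeps the same basis, and
$W^{1/(k-1)}\to W^{1/k}$ contracts one irreducible divisor. Thus for $n-r\ge 2$ and
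$1\le k\le d$, we have
\begin{align*}
\dim H^2(Y^{1/k})=\dim H^2\bigl(\Mb_{g,m}(\GG(r,n),d)\bigr)-k .
\end{align*}
\end{rmk}

\begin{rmk}
Let $m\ge 1$ and $d\ge g$. Then $W^1$ is birationally a projective bundle over the
universal Jacobian of $M_{g,m}$. So the groups in Theorem~\ref{thm:top} do not depend
on $d$, $\e$, $r$ or $n$. For $(g,m)=(1,10)$, the universal Jacobian is birational to
$\Mb_{1,11}$, which has a holomorphic $11$-form. Hence $H^{11}(Y^{\e})\neq 0$ in this
case, and the cohomology of $Y^{\e}$ is not generated by algebraic classes in all
degrees.
\end{rmk}

\end{document}
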